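\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\LS}{\mathrm{LS}}

\title{Hanf Numbers in AECs without Presentation Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An abstract elementary class (AEC) is specified by closure conditions
on models and embeddings, and no formula appears in the definition.
Compactness, on the other hand, is traditionally a property of sets of
formulas. So a compactness argument about an AEC usually begins by
supplying the class with a syntax, through a presentation theorem.
This paper concerns a case where that step can be dropped, and where
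dropping it removes most of the proof.

Amalgamation and joint embedding were hypotheses for Fra\"{\i}ss\'e
and J\'onsson. They are not among Shelah's axioms \cite{Sh88}, and an
AEC can have them in some cardinals and lack them in others. Grossberg
\cite[Conjecture 9.3]{Gr} asked for a Hanf number, a threshold that
controls their eventual behavior. Baldwin and Boney obtained one from a
large cardinal. We give a new proof of their theorem; the five
properties are described in Definition~\ref{props}.

\begin{theorem}[Baldwin and Boney \cite{BB}]\label{main}
Suppose that $\bK$ is an AEC, $\kappa$ is strongly compact, and
$\LS(\bK),\mu<\kappa$. Each of AP, JEP, DAP, DJEP and NDJEP, if true
for the models with cardinality in $[\mu,\kappa)$, is true for the
models of cardinality at least $\mu$.
\end{theorem}

The shortest earlier proof we know is the one in \cite[Section 2]{BB}.
It solves small approximations to the given problem and takes an
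ultraproduct of the solutions. The real work is to show that the
ultraproduct lies in $\bK$ and that the maps into it are strong. This
is delegated to Boney's {\L}o\'s theorem for AECs
\cite[Theorem 4.3]{Bo}, which is deduced from Shelah's presentation
theorem and the {\L}o\'s theorem for $L_{\kappa,\omega}$. The other
proofs in \cite{BB}, and the later one of Lieberman and Rosick\'y
\cite{LR}, also depend on an infinitary axiomatization.

We keep the ultraproduct of the solutions and dispense with all three
theorems. In their place is one observation about the \emph{limit
maps}, the embeddings into the ultraproduct that come from embedding a
single model of size at most $\LS(\bK)$ into almost all factors. By the
pigeonhole principle their ranges cover the ultraproduct, and by
coherence every inclusion between two ranges is strong. So the
ultraproduct is their directed union (Lemma~\ref{key}). One short
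argument then gives all five cases of Theorem~\ref{main}. We use only
the AEC axioms and the definitions of an ultraproduct and of a strongly
compact cardinal.

Several ingredients are borrowed. The ultraproduct of small solutions
comes from \cite{BB,Bo}, with precedents in \cite{MP,MS}. That AECs are
closed under sufficiently complete ultraproducts is due to Boney
\cite{Bo} and Shelah \cite[Section 1]{Sh932}. Recognizing a member of
$\bK$ as a directed union of small models is Shelah's device
\cite{Sh88}, and it underlies both presentation theorems in \cite{BB}.
Our contribution is to apply that device directly to the ultraproduct,
by means of limit maps.

Section~\ref{proof} contains the proof. Section~\ref{compare} compares
it with its predecessors, and Section~\ref{gap} records how much of the
large cardinal it uses.

\subsection{Preliminaries}

We write $\prec$ for the strong submodel relation and $\tau$ for the
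(finitary) vocabulary of $\bK$. Throughout, $\lambda=\LS(\bK)$, with
the usual convention that $\lambda\geq|\tau|+\aleph_0$. A set or model
is \emph{small} if it has cardinality at most $\lambda$. The axioms are
these.

\begin{itemize}
\item \emph{Invariance.} The relation $\prec$ is a partial order on
$\bK$ that refines substructure, and both $\bK$ and $\prec$ are
preserved by isomorphisms.
\item \emph{Coherence.} If $A\prec N$, $B\prec N$ and $A\subseteq B$,
then $A\prec B$.
\item \emph{Chains.} The union of a continuous $\prec$-chain is in
$\bK$, is a strong extension of each member, and is strong in every
common strong extension of the members.
\item \emph{L\"owenheim--Skolem.} Each subset $X$ of a model $N\in\bK$
lies in some $A\prec N$ with $|A|\leq|X|+\lambda$.
\end{itemize}

A \emph{$\bK$-embedding} $f\colon M\to N$ is an embedding of
$\tau$-structures with $f[M]\prec N$.

\begin{definition}\label{props}
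A \emph{problem} for joint embedding (JEP), disjoint joint embedding
(DJEP) or nearly disjoint joint embedding (NDJEP) is a pair
$M_1,M_2\in\bK$. A problem for amalgamation (AP) or disjoint
amalgamation (DAP) also includes a base $M_0\prec M_1,M_2$. A
\emph{solution} is a model $N\in\bK$ with $\bK$-embeddings
$f_\ell\colon M_\ell\to N$, for $\ell=1,2$, that meet the following
requirements for all $a\in M_1$ and $b\in M_2$.
\begin{center}\upshape
\begin{tabular}{l|l|l}
 & $f_1(a)=f_2(b)$ is required & $f_1(a)\neq f_2(b)$ is required\\
\hline
JEP & never & never\\
DJEP & never & always\\
NDJEP & never & if no closed term has value $a$ in $M_1$\\
AP & if $a=b\in M_0$ & never\\
DAP & if $a=b\in M_0$ & if $a\notin M_0$
\end{tabular}
\end{center}
A property holds for a class of models if every problem whose models
are in that class has a solution.
\end{definition}

Thus in DAP the two ranges meet exactly in the image of $M_0$, and in
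NDJEP they meet exactly in the set generated by the
constants.\footnote{The arXiv text of \cite{BB} names NDJEP without
defining it. We follow the description in \cite[Section 4]{LR}.}

We need two textbook facts, and include their proofs so that nothing
has to be looked up. The first says that the chain axiom holds for
directed sets \cite{Sh88}.

\begin{fact}\label{dir}
Let $D\subseteq\bK$ be a nonempty set directed by $\prec$. Then
$\bigcup D\in\bK$, and $A\prec\bigcup D$ for all $A\in D$. If
$A\prec N$ for all $A\in D$, then $\bigcup D\prec N$.
\end{fact}

{\bf Proof:} Use induction on $|D|$. A finite $D$ has a largest
member. An infinite $D$ is the union of a continuous chain of smaller
directed subsets $D_\alpha$. (If $D$ is countable, use finite sets with
a largest member. Otherwise, enumerate $D$ in order type $|D|$ and
close the initial segments under a function choosing upper bounds for
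pairs.) By induction, the models $\bigcup D_\alpha$ form a continuous
$\prec$-chain, with $A\prec\bigcup D_\alpha$ for $A\in D_\alpha$. Apply
the chain axiom. \hfill\dag

\medskip
The second is the Ulam--Tarski argument that a measurable cardinal is a
strong limit (see \cite[Chapter 10]{Je}). When an ultrafilter is given,
``almost all'' refers to it.

\begin{fact}\label{pigeon}
Let $U$ be a $\lambda^+$-complete ultrafilter. A function defined
almost everywhere, with at most $2^\lambda$ values, is constant almost
everywhere.
\end{fact}

{\bf Proof:} Regard the values $v_i$ as subsets of $\lambda$. For each
$\alpha<\lambda$, the truth value of ``$\alpha\in v_i$'' is constant on
a set in $U$. Intersect these $\lambda$ sets. \hfill\dag

\section{A semantic argument}\label{proof}

Let $U$ be a $\lambda^+$-complete ultrafilter on a set $I$, let
$N_i\in\bK$ for $i\in I$, and let $N=\prod_i N_i/U$. The elements of
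$N$ are the classes $[x_i]$ of sequences with $x_i\in N_i$, and we
allow $x_i$ to be defined only for almost all $i$. So far $N$ is merely
a $\tau$-structure.

\begin{definition}
A \emph{limit map} is a map $g\colon A\to N$ of the form
$g(a)=[g_i(a)]$, where $A\in\bK$ is small and $g_i\colon A\to N_i$ is a
$\bK$-embedding for almost all $i$.
\end{definition}

Equality and the symbols of $\tau$ are interpreted in $N$
coordinatewise modulo $U$, so a limit map is an embedding of
$\tau$-structures. Its range is therefore a substructure of $N$ that
belongs to $\bK$.

\begin{lemma}\label{key}
$N\in\bK$, and every limit map is a $\bK$-embedding.
\end{lemma}

{\bf Proof:} (1) \emph{Each small $X\subseteq N$ lies in the range of a
limit map.} Fix a representative $x=[x_i]$ for each $x\in X$. For
almost all $i$, every $x_i$ is defined, and we choose a small
$B_i\prec N_i$ containing $\{x_i:x\in X\}$. There are at most
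$2^\lambda$ isomorphism types of small $\tau$-structures. So by
Fact~\ref{pigeon} there is a single $B$ with isomorphisms
$h_i\colon B\to B_i$ for almost all $i$. Let $h$ be the resulting limit
map. Given $x\in X$, Fact~\ref{pigeon} shows that $h_i^{-1}(x_i)$ takes
a single value $b\in B$ almost everywhere. Then $x=h(b)$.

(2) \emph{If $g\colon A\to N$ and $h\colon B\to N$ are limit maps and
$g[A]\subseteq h[B]$, then $g[A]\prec h[B]$.} Put $e=h^{-1}\circ g$.
For each $a\in A$, we have $g_i(a)=h_i(e(a))$ for almost all $i$. Since
$A$ is small, there is one $i$ for which $g_i$ and $h_i$ are
$\bK$-embeddings and $g_i=h_i\circ e$. Coherence in $N_i$ gives
$g_i[A]\prec h_i[B]$. The isomorphism
$h\circ h_i^{-1}\colon h_i[B]\to h[B]$ carries $g_i[A]$ onto $g[A]$, so
$g[A]\prec h[B]$.

By (1) and (2), the ranges of the limit maps form a $\prec$-directed
set with union $N$. Apply Fact~\ref{dir}. \hfill\dag

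\medskip
The large cardinal serves only to provide the ultrafilter.

\begin{definition}[{\cite[Chapter 20]{Je}}]
An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if
each $\kappa$-complete filter, on any set, is contained in a
$\kappa$-complete ultrafilter.
\end{definition}

{\bf Proof of Theorem~\ref{main}:} Fix one of the five properties and a
problem for it whose models have cardinality at least $\mu$. Let $I$ be
the set of subsets of $M_1\cup M_2$ of cardinality less than $\kappa$.
As $\kappa$ is regular, the sets $\{s\in I:t\subseteq s\}$, for
$t\in I$, generate a $\kappa$-complete filter. Extend it to a
$\kappa$-complete ultrafilter $U$.

For $s\in I$, choose models $M_\ell^s\prec M_\ell$ with
$s\cap M_\ell\subseteq M_\ell^s$ and $\mu\leq|M_\ell^s|<\kappa$. If
there is a base, choose $M_0^s$ first and include it in the other two;
then $M_0^s\prec M_1^s,M_2^s$ by coherence. By hypothesis, this problem
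has a solution $f_\ell^s\colon M_\ell^s\to N_s$. Put
\[
N=\prod_{s\in I}N_s/U,\qquad
f_\ell(a)=[f_\ell^s(a)]\quad\text{for }a\in M_\ell,\ \ell=1,2 .
\]
This makes sense because $a\in s$ for almost all $s$. By
Lemma~\ref{key}, $N\in\bK$.

\emph{Each $f_\ell$ is a $\bK$-embedding.} Let $A\prec M_\ell$ be
small. For almost all $s$ we have $A\subseteq s$, and then
$A\prec M_\ell^s$ by coherence. Hence $f_\ell\restriction A$ is a limit
map, and so a $\bK$-embedding by Lemma~\ref{key}. By
L\"owenheim--Skolem and coherence, these $A$ form a $\prec$-directed
set with union $M_\ell$. So $f_\ell$ is an embedding of
$\tau$-structures, and its range is the $\prec$-directed union of the
models $f_\ell[A]\prec N$. Fact~\ref{dir} gives
$f_\ell[M_\ell]\prec N$.

\emph{The requirements are met.} Let $a\in M_1$ and $b\in M_2$. Almost
all $s$ contain both. For such $s$, the table in
Definition~\ref{props} places the same requirement on $(a,b)$ in the
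problem indexed by $s$ as in the given one. Indeed, $a\in M_0$ iff
$a\in M_0^s$, and closed terms have the same values in $M_1$ and
$M_1^s$. So the required equation or inequation, if there is one, holds
between $f_1^s(a)$ and $f_2^s(b)$ for almost all $s$. It therefore
holds between $f_1(a)$ and $f_2(b)$. \hfill$\dag_{\ref{main}}$

\section{Comparison with the Syntactic Approaches}\label{compare}

Earlier proofs reach infinitary logic by three routes. We indicate what
each one needs that the argument above does not.

\medskip
{\bf Ultraproducts:} The proof in \cite[Section 2]{BB} forms four
ultraproducts, three diagonal embeddings and two ultraproducts of maps.
To justify these, \cite{Bo} invokes Shelah's presentation theorem. That
requires building a larger vocabulary, a theory and a set of omitted
types, and proving that their reducts capture both $\bK$ and $\prec$.
One must then choose suitable expansions of the factors and apply the
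infinitary {\L}o\'s theorem. Here there is one ultraproduct, no model
is expanded, and the two paragraphs of Lemma~\ref{key} do the work.
Fact~\ref{dir} is no added cost, since the presentation theorem already
depends on it.

{\bf Compactness:} The proofs in \cite[Section 3]{BB} translate a
problem into the satisfiability of an infinitary theory. With Shelah's
presentation this is done for the disjoint properties, because
expansions may conflict where the models overlap. To allow overlaps,
Baldwin and Boney prove a second presentation theorem, with predicates
of arity $\lambda$. The conflict cannot arise above. The choices in
step (1) of Lemma~\ref{key} need not be compatible with each other,
since step (2) applies to \emph{any} two limit maps with nested ranges.

{\bf Accessible images:} Lieberman and Rosick\'y \cite{LR} (see also
the survey \cite{Va}) work with arbitrary accessible categories, a
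generality that we do not claim. They show that suitable categories of
diagrams are accessible, with separate arguments for the disjoint
properties. They then cite the theorem of Makkai and Par\'e \cite{MP}
on powerful images, as refined by Brooke-Taylor and Rosick\'y
\cite{BTR}. Both proofs of that theorem in \cite{BTR} first represent
the image as a class of reducts of models of an infinitary theory.

\begin{remark}\upshape
Although we did not need it, the preservation of $\prec$ by
ultraproducts, part of \cite[Theorem 4.3]{Bo}, also follows from
Lemma~\ref{key}. If $P_i\prec N_i$ for all $i$, then a limit map into
$\prod_i P_i/U$ is also a limit map into $N$. So $\prod_i P_i/U$ is a
directed union of strong submodels of $N$, and is strong in $N$ by
Fact~\ref{dir}.
\end{remark}

\section{The Remaining Gap}\label{gap}

We close with two known kinds of refinement that the same proof
delivers.

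\medskip
{\bf Weaker ultrafilters:} Suppose that $\lambda,\mu<\kappa\leq\theta$.
Suppose also that the set $P_\kappa\theta$ of subsets of $\theta$ of
cardinality less than $\kappa$ carries a $\lambda^+$-complete
ultrafilter that is \emph{fine}: each $\alpha<\theta$ belongs to almost
all $s$. Then each small subset of $\theta$ is contained in almost all
$s$, and we used nothing more about $U$. Taking $M_1\cup M_2$ to be a
subset of $\theta$ and $I=P_\kappa\theta$, we see that each of the five
properties transfers from $[\mu,\kappa)$ to $[\mu,\theta]$. Compare
\cite[Section 3.2]{BB} and \cite{LR}.

{\bf Cofinally many cardinals:} Boney and Souldatos \cite{BS} state the
theorem with a different hypothesis: for cofinally many $\nu<\kappa$,
the property holds for the models of cardinality exactly $\nu$. The
conclusion then concerns models of cardinality at least $\kappa$. To
get this version, give all the models $M_\ell^s$ the same cardinality,
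namely some such $\nu\geq|s|+\lambda$. For JEP in this version, they
show that the Hanf number is at least the first measurable cardinal
above $\lambda$. So some large cardinal is unavoidable.

\medskip
For tameness, Boney and Unger \cite{BU} recover fine ultrafilters from
the model theory. This suggests the following form of the question in
\cite{BB} about weakening the large cardinal.

\begin{question}
Let $\kappa>\lambda$ be regular. Suppose that the five transfers of
Theorem~\ref{main} hold for all $\mu<\kappa$ and all AECs with
L\"owenheim--Skolem number at most $\lambda$. Must $P_\kappa\theta$
carry a fine $\lambda^+$-complete ultrafilter for every
$\theta\geq\kappa$?
\end{question}

\begin{thebibliography}{BTR17}

\bibitem[BB17]{BB} J.~Baldwin and W.~Boney. Hanf numbers and
presentation theorems in AECs. In J.~Iovino, editor, \emph{Beyond First
Order Model Theory}. CRC Press, 2017. arXiv:1511.02935.

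\bibitem[Bon14]{Bo} W.~Boney. Tameness from large cardinal axioms.
\emph{J. Symbolic Logic} 79 (2014). arXiv:1303.0550.

\bibitem[BS22]{BS} W.~Boney and I.~Souldatos. A lower bound for the
Hanf number for joint embedding. \emph{Fund. Math.} 258 (2022),
115--135.

\bibitem[BU17]{BU} W.~Boney and S.~Unger. Large cardinal axioms from
tameness in AECs. \emph{Proc. Amer. Math. Soc.} 145 (2017), 4517--4532.

\bibitem[BTR17]{BTR} A.~Brooke-Taylor and J.~Rosick\'y. Accessible
images revisited. \emph{Proc. Amer. Math. Soc.} 145 (2017).
arXiv:1506.01986.

\bibitem[Gro02]{Gr} R.~Grossberg. Classification theory for abstract
elementary classes. In \emph{Logic and Algebra}, Contemp. Math. 302.
Amer. Math. Soc., 2002.

\bibitem[Jec03]{Je} T.~Jech. \emph{Set Theory}, third edition.
Springer, 2003.

\bibitem[LR17]{LR} M.~Lieberman and J.~Rosick\'y. Hanf numbers via
accessible images. \emph{Log. Methods Comput. Sci.} 13(2:11) (2017),
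1--15.

\bibitem[MP89]{MP} M.~Makkai and R.~Par\'e. \emph{Accessible
Categories: The Foundations of Categorical Model Theory}. Contemp.
Math. 104. Amer. Math. Soc., 1989.

\bibitem[MS90]{MS} M.~Makkai and S.~Shelah. Categoricity of theories in
$L_{\kappa\omega}$, with $\kappa$ a compact cardinal. \emph{Ann. Pure
Appl. Logic} 47 (1990), 41--97.

\bibitem[She87]{Sh88} S.~Shelah. Classification of nonelementary
classes II: Abstract elementary classes. In \emph{Classification
Theory}, Lecture Notes in Math. 1292, pages 419--497. Springer, 1987.

\bibitem[She09]{Sh932} S.~Shelah. Maximal failures of sequence locality
in a.e.c. arXiv:0903.3614.

\bibitem[Vas19]{Va} S.~Vasey. Accessible categories, set theory, and
model theory: an invitation. arXiv:1904.11307.

\end{thebibliography}

\end{document}
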